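\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Twist coefficient and the position of surfaces in closed braid complements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K10, Secondary 57K20, 20F36}
\keywords{Braid groups; Dehornoy floor; fractional Dehn twist coefficient; essential surface; braid foliation; bridge index}

\begin{abstract}
We prove that if a closed surface of genus $g\geq 1$ in the complement of a closed braid cannot be isotoped off the axis, then the fractional Dehn twist coefficient of the braid has the form $p/q$ with $q\geq 2$ and $|p|\leq 2g$. The resulting bounds on the numerator and on the Dehornoy floor are optimal in every genus. We also treat Heegaard surfaces and bridge spheres. As an application, if the twist coefficient of an $n$-braid, $n\geq 3$, exceeds $n-2$ in absolute value, then its closure has bridge index and braid index $n$. This threshold is optimal, and answers a question of Feller and Hubbard.
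\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the position of surfaces in the complement of a closed braid $\widehat{\beta}$ relative to its axis. Ito \cite{i} found that this position is controlled by the Dehornoy floor $[\beta]_D$. With the constants of the preprint version, an essential closed surface of genus $g$ forces $[\beta]_D<g+2$ if it is tiled and $[\beta]_D<2g+1$ if it is mixed-foliated. So it is circular-foliated, that is, disjoint from the axis, once $[\beta]_D\geq 2g+1$.

The strongest form of this result that we know is due to Ito and Kawamuro \cite[Sections 5 and 7]{ik}. It uses the fractional Dehn twist coefficient $c(\beta)$, a rational number with $[\beta]_D\leq|c(\beta)|\leq[\beta]_D+1$. If the surface meets the axis essentially in $2k$ points, their estimates give $|c(\beta)|\leq 1+(g-1)/k\leq g$.

These results say nothing about braids with little twisting. We show that the numerator of $c(\beta)$ is as strong an obstruction as its size. Let $\nu(\beta)$ be the absolute value of the numerator of $c(\beta)$ in lowest terms.

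\begin{thm}\label{thm:main}
Let $F$ be an essential closed surface of genus $g\geq1$ in the complement of $\widehat{\beta}$, meeting the axis in $2k>0$ points. Assume that $k$ is minimal in the isotopy class of $F$, or that $F$ is tight. Then
\[
c(\beta)=\frac pq\quad\text{for some integers with}\quad q\geq2,\quad |p|\leq 2+\frac{2g-2}{k}.
\]
\begin{enumerate}
\item If $k\geq2$, in particular if $F$ is tiled, then $\nu(\beta)\leq g+1$ and $[\beta]_D\leq (g+1)/2$.
\item In every case $\nu(\beta)\leq 2g$ and $[\beta]_D\leq g$.
\item For any braid with $\nu(\beta)>2g$ or $|c(\beta)|>g$, every closed surface in the complement whose components have genus at most $g$, essential or not, can be isotoped off the axis.
\end{enumerate}
\end{thm}

Tight means that the surface remains essential when the axis is drilled out; see Section 3. Since $q\geq2$, the theorem contains the Ito--Kawamuro bound. It also applies to braids of floor zero. For example, if $c(\beta)=5/7$, then all surfaces of genus at most two can be moved off the axis.

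None of the four bounds in (1) and (2) can be lowered.

\begin{thm}\label{thm:sharp}
Let $g\geq1$. Each of the following is satisfied by some braid $\beta$ whose closure has, in its complement, an essential closed surface $F$ of genus $g$ that cannot be isotoped off the axis.
\begin{enumerate}
\item $c(\beta)=(g+1)/q$ for any given $q\geq2$, and $F$ is tight and tiled. For $q=2$, also $[\beta]_D=\lfloor (g+1)/2\rfloor$.
\item $c(\beta)=[\beta]_D=g$.
\item $c(\beta)=2g/q$ for any given $q>2g(g+1)$.
\end{enumerate}
\end{thm}

Taking mirror images, we see that the nonzero twist coefficients compatible with a tight, tiled, essential surface of genus between $1$ and $g$ are exactly the numbers $p/q$ with $q\geq 2$ and $0<|p|\leq g+1$. For mixed surfaces we obtain the optimal numerator and the optimal floor, but not the whole range. We do not decide which fractions with numerator between $g+2$ and $2g$ and small denominator occur. The examples are links with several components.

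The first application compares the Nielsen--Thurston type of a braid with the geometry of its closure.

\begin{thm}\label{thm:geom}
Suppose that $\widehat\beta$ is a knot and $\nu(\beta)\geq3$. Then $\beta$ is periodic, reducible or pseudo-Anosov if and only if $\widehat\beta$ is, respectively, a torus knot, a satellite knot or a hyperbolic knot.
\end{thm}

This conclusion was known for $[\beta]_D\geq2$ \cite{i} and for $|c(\beta)|>1$ \cite[Section 8]{ik}. Together with the latter result, Theorem \ref{thm:geom} leaves only the values $0$ and $\pm2/q$ with $q\geq2$.

For a Heegaard surface the natural question is whether the axis can be moved into it. By a \emph{$(g,b)$-surface} for a link we mean a genus $g$ Heegaard surface of its exterior if $b=0$, and a genus $g$ Heegaard surface of $S^3$ that puts the link in $b$-bridge position if $b\geq1$.

\begin{thm}\label{thm:bridge}
Let $F$ be a $(g,b)$-surface for the closure of $\beta\in B_n$. Suppose that the axis is not isotopic, in the complement of $\widehat\beta$, to a curve on $F$.
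\begin{enumerate}
\item $|c(\beta)|\leq g+b$.
\item If $g=0$, $b\geq3$ and $n\geq4$, then $|c(\beta)|\leq b-1$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:index}
Let $n\geq3$ and $\beta\in B_n$. If $|c(\beta)|>n-2$, in particular if $[\beta]_D\geq n-1$, then the bridge index and the braid index of $\widehat\beta$ are both $n$.
\end{cor}

Feller and Hubbard \cite{fh} proved, using the Upsilon invariant, that the braid index is $n$ when $|c(\beta)|>n-1$. They asked whether $n-2$ suffices, and confirmed this for $n=3$ (\cite[Question 7.3]{fh}; see also \cite{fh2}). Corollary \ref{cor:index} answers this question. The $n$-braid
\[
(\sigma_1\cdots\sigma_{n-1}\sigma_{n-1}\cdots\sigma_1)^{b-1}\sigma_1\cdots\sigma_{n-1}
\]
of Malyutin and Netsvetaev \cite{mn} has twist coefficient $b-1$, and its closure is a closed $b$-braid \cite[Example 6.1]{fh}. Taking $b<n$ shows that Theorem \ref{thm:bridge}(2) and Corollary \ref{cor:index} are optimal.

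Two of our tools have earlier forms. Proposition \ref{prop:size} is the Ito--Kawamuro estimate, which we reprove in a form suited to sweepouts. For pseudo-Anosov braids, Proposition \ref{prop:num} is an index inequality for degeneracy slopes of the kind due to Gabai \cite{g2}; compare \cite{ich}. Our proof of it is combinatorial and covers all braids. Section 7 uses Gabai's thin position \cite{g1}. Sweepouts were compared with fibrations in \cite{bs} and \cite{ce}, to bound translation distances.

\section{Braid ordering and the twist coefficient}

Throughout, $n\geq2$, $L=\widehat\beta$, and $A$ is the axis. The exterior $M$ of $L\cup A$ is the mapping torus of $\beta$ acting on a disc $D_n$ with $n$ holes. We call the holes punctures, and write $\partial D$ for the outer boundary. Isotopies of surfaces and of $A$ take place in $S^3\setminus L$.

\subsection{Dehornoy floor and twist coefficient}

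The floor $[\beta]_D$ is the least $m\geq0$ with $\Delta^{-2m-2}<\beta<\Delta^{2m+2}$ in the Dehornoy ordering, where $\Delta^2$ is the full twist.

Give $D_n$ a hyperbolic metric with geodesic boundary, and let $\widetilde D$ be its universal cover. The lifts of $\partial D$ are called \emph{axis lines}. Fix one of them, $\ell_0$. The ideal points of $\widetilde D$ other than the ends of $\ell_0$ are linearly ordered from left to right, and we call them \emph{positions}. A braid acts on positions, preserving their order, through its lift fixing $\ell_0$ pointwise. The full twist acts as the deck translation $\tau$ along $\ell_0$, and $c(\beta)$ is the translation number of $\beta$ \cite{ma}, \cite[Section 4]{ik}. Thus for any position $x$ and $r>0$,
\begin{equation}\label{eq:trans}
\beta^r x\leq\tau^s x\ \Longrightarrow\ c(\beta)\leq s/r,\qquad
\beta^r x\geq\tau^s x\ \Longrightarrow\ c(\beta)\geq s/r.
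\end{equation}
The number $c(\beta)$ is a conjugacy invariant, $c(\beta^r)=rc(\beta)$, and $[\beta]_D\leq|c(\beta)|\leq[\beta]_D+1$.

An essential arc starting on $\partial D$, lifted to start on $\ell_0$, ends on another boundary line. The left end of that line is the \emph{position} of the arc. The positions of disjoint arcs are weakly in the order of their initial points. If $\beta$ moves an embedded arc from $\partial D$ to a puncture strictly to the right, then some conjugate of $\beta$ is $>1$ \cite{fgrrw}.

\subsection{Invariant rays}

\begin{lem}\label{lem:rays}
There is a finite nonempty family of disjoint simple infinite geodesic rays in $D_n$, starting orthogonally from $\partial D$, which $\beta$ permutes up to straightening.
\end{lem}

\begin{proof}
Let $P$ be the piece containing $\partial D$ in the Nielsen--Thurston decomposition of $\beta$. If $\beta$ is pseudo-Anosov on $P$, the complementary region of the stable lamination at $\partial D$ is a crown \cite{cb}. Take the rays running into its spikes.

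If $\beta$ is periodic on $P$, choose an embedded arc in the quotient orbifold that avoids the cone points and joins the outer boundary to another boundary component. Its preimage is an invariant family of disjoint arcs. Spin them, all to the left, around the boundary components of $P$ at which they end, and straighten.
\end{proof}

Fix such a family, with $q$ rays. Their lifts starting on $\ell_0$ form a sequence indexed by $\mathbb Z$, which $\tau$ shifts by $q$ and $\beta$ shifts by some integer $p$. By \eqref{eq:trans}, $c(\beta)=p/q$, so $\nu(\beta)\leq|p|$. We call $p$ the \emph{shift} of $\beta$.

\subsection{High powers of twists}

This subsection is used only for the examples. A \emph{marked curve} $\mathbf a$ is an essential simple closed curve $a$ together with an arc from $\partial D$ that meets $a$ only at its endpoint. We lift the arc to start on $\ell_0$. It then ends on a lift of $a$, with ends $\alpha(\mathbf a)<\omega(\mathbf a)$. Put $I(\mathbf a)=(\alpha(\mathbf a),\omega(\mathbf a))$. A \emph{tail} of $\mathbf a$ is an interval $[y,\omega(\mathbf a)]$ with $y\in I(\mathbf a)$.

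Let $T$ be a product of right-handed twists about disjoint curves that miss the interior of the arc. Then $T$ fixes $\alpha(\mathbf a)$ and $\omega(\mathbf a)$, and moves no position to the left. If $a$ is one of the curves, then $T^Nx\to\omega(\mathbf a)$ for all $x\in I(\mathbf a)$. By continuity we get the following.

\begin{lem}\label{lem:tail}
Let $T$ be as above, with $a$ among its curves. Let $f$ be a braid and $\mathbf b$ a marked curve with $f(\omega(\mathbf b))\in(\alpha(\mathbf a),\omega(\mathbf a)]$. If $J$ is a sufficiently short tail of $\mathbf b$, then for every $y\in I(\mathbf a)$ we have $T^Nf(J)\subset(y,\omega(\mathbf a)]$ for all large $N$.
\end{lem}

\section{Braid foliation}

\subsection{Tight surfaces}

Let $F$ be an orientable surface properly embedded in the exterior of $L$ and transverse to $A$. Put $F^\circ=F\cap M$. We call $F$ \emph{tight} if $F^\circ$ is incompressible and boundary-incompressible in $M$. In that case $F^\circ$ is $\pi_1$-injective, and no essential arc of $F^\circ$, embedded or not, is homotopic into $\partial M$ relative to its ends. Equivalently, distinct boundary lines of a lift of $F^\circ$ lie on distinct boundary planes of the universal cover of $M$.

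\begin{lem}\label{lem:tight}
If $L$ is non-split and $F$ is an essential surface without sphere components that minimizes $|F\cap A|$ in its isotopy class, then each component meeting $A$ is tight. If $L$ is split, a splitting sphere that minimizes $|F\cap A|$ among all splitting spheres meets $A$ and is tight.
\end{lem}

\begin{proof}
A splitting sphere meets $A$ because every component of $L$ links $A$. Surgery along a compressing disc of $F^\circ$ would give an isotopic surface in the first case, and a splitting sphere in the second, with fewer points on $A$. So $F^\circ$ is incompressible. As $M$ is irreducible and bounded by tori, a boundary-compressible component would be a boundary-parallel annulus. The corresponding component of $F$ would then be inessential.
\end{proof}

\subsection{Motion of the b-arcs}

Now let $F\subset S^3$ be a closed connected surface of genus $g$, meeting $A$ transversely in $2k>0$ points and $L$ in $2b\geq0$ points. We use the language of \cite{bf}. A regular page $D_\theta$ meets $F$ in $k$ \emph{b-arcs} and some circles. A b-arc is \emph{essential} if it has punctures on both sides, and \emph{trivial} otherwise. If $F$ is tight, all b-arcs are essential. The surface is \emph{tiled} if no circles occur. For $g\geq1$ this forces $k\geq2$, since a saddle then needs two b-arcs.

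An \emph{event} is a tangency of $F$ with a page, or a point of $F\cap L$. Generically the tangencies are of Morse type and the events lie in distinct pages. We regard the passage of a leaf through a puncture as a saddle that splits off a small circle around the puncture, and we discard that circle. Colour the two sides of $F$ black and white. Each saddle adds a band to one colour. A \emph{move} is an event that changes the isotopy class of the system of b-arcs.

\begin{lem}\label{lem:count}
There are at most $2k+2g-2+2b$ moves.
\end{lem}

\begin{proof}
The stated number is $-\chi(F\cap M)$. For each saddle between a b-arc and a circle, cut $F\cap M$ along that circle in a nearby page. The part containing the b-arcs has Euler characteristic $-h$, where $h$ is the number of events on b-arcs. Every other piece has $\chi\leq0$ or is a disc. The boundary of a disc piece is null-homotopic in $M$, hence in its page, so the adjacent saddle is not a move. If there are $d$ disc pieces, the number of moves is therefore at most $h-d\leq-\chi(F\cap M)$.
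\end{proof}

Let $v_i$, $i\in\mathbb Z$, be the lifts to $\ell_0$ of the endpoints of the b-arcs, in order. For a system $\Gamma$ of essential b-arcs, let $x_i$ be the position of the arc starting at $v_i$. Then $x_i\leq x_{i+1}$ and $x_{i+2k}=\tau x_i$. We say that the passage to another such system $\Gamma'$ has \emph{weight} $w$ if
\[
x_i'\leq x_{i+w}\quad\text{and}\quad x_i\leq x'_{i+w}\qquad\text{for all } i.
\]

Suppose that the black region of one system contains that of the other. Then the two systems can be made disjoint by sliding endpoints slightly, so the passage has weight $1$. This applies to a single move. Each inequality here needs only that the two arcs compared are essential.

\begin{prop}\label{prop:size}
If one revolution around $A$ is divided into passages of total weight $h$, then $2k|c(\beta)|\leq h$. In particular, if $F$ is generic and all its b-arcs are essential, then $|c(\beta)|\leq1+(g+b-1)/k$.
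\end{prop}

\begin{proof}
One revolution replaces $x_i$ by $\beta^{\pm1}x_i$. Hence $x_{i-h}\leq\beta x_i\leq x_{i+h}$ for all $i$. Iterating $2k$ times gives $\tau^{-h}x_i\leq\beta^{2k}x_i\leq\tau^hx_i$. Now apply \eqref{eq:trans} and Lemma \ref{lem:count}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Estimate of the numerator}

\begin{prop}\label{prop:num}
Let $F$ be a connected tight surface, possibly with boundary, that meets $A$ in $m>0$ points. Then the shift $p$ of $\beta$ satisfies
\[
m|p|\leq-2\chi(F^\circ)=2m-2\chi(F).
\]
\end{prop}

\begin{proof}
The lifted rays starting on an axis line $\ell$ cut $\widetilde D$ into \emph{sectors} of $\ell$, which we number consecutively. Any other boundary line $\ell'$, together with the rays starting on it, lies in a single sector, with number $s_\ell(\ell')$. The boundary lines of $\widetilde D$ correspond to the boundary planes of $\widetilde M=\widetilde D\times\mathbb R$. The group $\pi_1M$ acts on them, preserving the division into sectors. The meridian $\mu$ of $A$ that stabilizes $\ell$ changes $s_\ell$ by $\pm p$.

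Let $\widetilde F$ be a lift of $F^\circ$. By tightness we may identify its boundary lines with distinct boundary lines of $\widetilde D$. If $F^\circ$ is an annulus, then $\mu$ fixes a second line, so $p=0$. Otherwise $\chi(F^\circ)<0$, because $\partial M$ is incompressible. Choose an ideal triangulation of $F^\circ$ whose vertices are the boundary components. It has $-2\chi(F^\circ)$ triangles. Lift it to $\widetilde F$.

Let $\ell$ be a vertex of $\widetilde F$ that is an axis line. Say that a triangle is \emph{centred at $\ell$} if its vertices other than $\ell$ lie in pairwise different sectors of $\ell$. For an edge $e$ joining $\ell',\ell''\neq\ell$, put $d(e)=|s_\ell(\ell')-s_\ell(\ell'')|$, and call $e$ \emph{long for $\ell$} if $d(e)\geq2$.

\emph{Step 1. A triangle is centred at no more than one line.}
Let $\ell\neq\ell'$ be axis lines. Let $U$ be the sector of $\ell$ containing $\ell'$, and $U'$ the sector of $\ell'$ containing $\ell$. The complement of $U$ is connected and misses $\ell'$ and its rays, so it lies in $U'$. Hence two of the three vertices of any triangle lie in $U$, or two lie in $U'$. The triangle is then not centred at $\ell$, or not at $\ell'$.

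\emph{Step 2. Modulo $\mu$, only finitely many edges are long for $\ell$.}
Fix an edge $e$, and let $\gamma$ be the shortest segment in $\widetilde D$ between its two lines. If $e$ is long for $\ell$, then $\gamma$ crosses two rays orthogonal to $\ell$. The distances between such rays have a positive lower bound, and the rays diverge. So the distance from $\gamma$ to $\ell$ is bounded in terms of the length of $\gamma$. Thus $e$ is long for only finitely many lines. There are finitely many edges modulo $\pi_1F^\circ$, so there are finitely many pairs $(e,\ell)$ modulo $\pi_1F^\circ$ in which $\ell$ is a vertex and $e$ is long for $\ell$. The stabilizer of $\ell$ in $\pi_1F^\circ$ is generated by $\mu$, and the claim follows.

\emph{Step 3. Modulo $\mu$, at least $|p|$ triangles are centred at $\ell$.}
For an edge $e$ not incident to $\ell$, let $W(e)$ be the closed side of $e$ in $\widetilde F$ away from $\ell$. Its translates under $\mu$ have disjoint interiors, so by Step 2 it contains finitely many long edges. We show by induction on their number that $W(e)$ contains at least $d(e)-1$ centred triangles.

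This is clear if $d(e)\leq1$. Otherwise let $e_1,e_2$ be the other sides of the triangle of $W(e)$ adjacent to $e$. If $d(e_1)=0$, then $d(e_2)=d(e)$ and induction applies; similarly if $d(e_2)=0$. If both are positive, that triangle is centred, and we find at least
\[
1+(d(e_1)-1)+(d(e_2)-1)\geq d(e)-1
\]
centred triangles.

Now take the triangles incident to $\ell$ in one period of $\mu$, and let $f_1,\dots,f_r$ be their sides opposite $\ell$. Then $\sum d(f_i)\geq|p|$. If $d(f_i)>0$, the $i$th triangle is centred, so together with $W(f_i)$ it contains at least $d(f_i)$ centred triangles. These regions form a fundamental domain for $\mu$, which proves Step 3.

There are $m$ orbits of such vertices $\ell$. By Steps 1 and 3, $F^\circ$ has at least $m|p|$ triangles.
\end{proof}

Applying this to the sphere of Lemma \ref{lem:tight} gives the following.

\begin{cor}\label{cor:split}
If $L$ is split, then $\nu(\beta)\leq1$. If some splitting sphere meets $A$ in two points, then $c(\beta)=0$.
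\end{cor}

\subsection{Closed surfaces}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $L$ is split, then $c(\beta)$ is $0$ or $\pm2/(2q)$ by Corollary \ref{cor:split}, and the displayed assertion holds. So by Lemma \ref{lem:tight} we may assume that $F$ is tight.

Write $c(\beta)=p/q$ as in Section 2.2. Proposition \ref{prop:num} gives $|p|\leq2+(2g-2)/k$, which is the assertion if $q\geq2$. If $q=1$, Proposition \ref{prop:size} gives $|2p|\leq2+(2g-2)/k$, and we write $c(\beta)=2p/2$. Statements (1) and (2) follow, since $[\beta]_D\leq|c(\beta)|$.

In (3), $L$ is non-split by Corollary \ref{cor:split}. A surface lies in a neighbourhood of the union of any compression of it and an arc. So if $A$ can be moved off the compressed surface, it can be moved off the original one. We may therefore assume that the surface has no compressing disc. Spheres bound balls, and boundary-parallel tori can be pushed close to $L$, so both may be ignored. Minimize the intersection of the remaining components with $A$. A component that still met $A$ would be tight, and would give $\nu(\beta)\leq2g$ and $|c(\beta)|\leq g$.
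\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}

The closure of $\phi^r$ is the preimage of $\widehat\phi$ in the $r$-fold cyclic cover of $S^3$ branched along $A$. The first two families are obtained in this way.

\begin{lem}\label{lem:cover}
Let $S$ be a closed surface in $S^3\setminus\widehat\phi$ transverse to $A$. Suppose that whenever a disc $E\subset S^3\setminus\widehat\phi$ with $E\cap S=\partial E$ meets $A$ at most once, $\partial E$ bounds a disc in $S$ meeting $A$ at most once. Then the preimage of $S$ is incompressible in the complement of the closure of $\phi^r$.
\end{lem}

\begin{proof}
Otherwise the equivariant loop theorem \cite{my} gives a compressing disc whose translates are equal or disjoint. If it contains an arc of the axis, replace it by a parallel copy. It then projects to an embedded disc $E$ meeting $A$ at most once. The preimage of the disc in $S$ bounded by $\partial E$ consists of discs, a contradiction.
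\end{proof}

\subsection{Tiled surfaces}

Fix $q\geq2$. In the unit disc, place small discs $E_0,\dots,E_{q-1}$ from left to right, equally spaced on the circle of radius $0.5$. Put two black punctures side by side in each, and let $a_j=\partial E_j$. Put two white punctures at radius $0.8$, in front of $E_0$ and $E_{q-1}$. Join them by the arc formed by the two radii, which passes between the punctures of $E_0$ and between those of $E_{q-1}$. Let $w$ bound a thin neighbourhood of this arc.

Let $R$ rotate the disc of radius $0.6$ to the right by $2\pi/q$, and be the identity outside radius $0.7$. Let $T$ be the product of the twists about the $a_j$, and $T_w$ the twist about $w$. Put
\[
\phi=T_w^N\,T^NR .
\]

\emph{We claim that $c(\phi)=1/q$ for large $N$.} Index the lifts by $j\in\mathbb Z$. Mark $a_j$ by nearly radial arcs passing to the left and to the right of the white puncture in front of $E_j$. This gives $\mathbf a_j^-$ and $\mathbf a_j^+$, which coincide if there is no such puncture. If there is one, let $\mathbf w_j$ be $w$ marked by the radial arc in front of it. We have $R\mathbf a_j^+=\mathbf a_{j+1}^-$. The curves $a_j$ and $w$ are in minimal position, and following each to the right until it crosses the other shows that
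\[
\omega(\mathbf a_j^-)\in I(\mathbf w_j),\qquad \omega(\mathbf w_j)\in I(\mathbf a_j^+).
\]

Let $J_j$ be a short tail of $\mathbf w_j$ when this is defined, and of $\mathbf a_j^+$ otherwise, with $J_{j+q}=\tau J_j$. By Lemma \ref{lem:tail}, for large $N$ the map $T^NR$ carries $J_j$ into any prescribed tail of $\mathbf a^-_{j+1}$. The map $T_w^N$ carries a short tail of $\mathbf a^-_{j+1}$ into $J_{j+1}$. This follows from Lemma \ref{lem:tail} if $\mathbf w_{j+1}$ is defined, and otherwise because $T_w$ preserves each tail. Thus $\phi^q(J_0)\subset\tau J_0$, and \eqref{eq:trans} proves the claim.

Let $U_1,U_2$ be thin neighbourhoods of the radial arcs from $\partial D$ to the white punctures. In $S^3$ they sweep out two balls, each meeting $A$ in an arc. During the part $T_w^N$ of the braid, join $U_1$ to $U_2$ by a neighbourhood of the disc bounded by $w$. This adds a $1$-handle, and gives a ball containing exactly the white strands. Its boundary $S$ is a tiled splitting sphere meeting $A$ in four points.

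A disc violating the hypothesis of Lemma \ref{lem:cover} would separate these points into two pairs, and by parity it would miss $A$. Surgery along it would give a splitting sphere meeting $A$ twice, contrary to Corollary \ref{cor:split}. So the hypothesis holds. In particular $S$ is tight.

Put $\beta=\phi^{g+1}$, so that $c(\beta)=(g+1)/q$. The preimage $F$ of $S$ is incompressible, tight and tiled, and $\chi(F)=2(g+1)-4g=2-2g$. The white and the black sublinks of $\widehat\phi$ bound Seifert surfaces in the two balls bounded by $S$. Their preimages are Seifert surfaces on opposite sides of $F$. If $A$ were isotopic off $F$, it would have linking number zero with one of the two sublinks, which is false. This also shows that $F$ is not boundary-parallel.

Finally let $q=2$. If $g$ is even, then $c(\beta)$ is not an integer and $[\beta]_D=g/2$. Suppose that $g$ is odd. We may take the left end $y$ of $J_0$ to be the position of an embedded arc to a white puncture, by twisting the radial arc many times about $w$. Lemma \ref{lem:tail} gives $\phi^2y>\tau y$. Hence a conjugate of $\beta$ exceeds $\Delta^{g+1}$, and has floor $(g+1)/2$. This proves (1).

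\subsection{The largest floor}

Surfaces in closed $3$-braid complements were studied in \cite{lp}. We need only a simple family. Let $\phi=\sigma_1^4\sigma_2^4\in B_3$, with components $L_1,L_2,L_3$. Its closure is a connected sum of two $(2,4)$-torus links along $L_2$, and the summing sphere meets $A$ twice. Let $Q$ be the ball bounded by this sphere that contains $L_1$. Let $V$ be the solid torus obtained from $Q$ by removing a neighbourhood of $L_2$, and put $S=\partial V$.

Since $\operatorname{lk}(L_1,L_2)=2$, the knot $L_1$ bounds modulo $2$ in $V$. The knot $L_3$ bounds outside $Q$. These properties pass to the cyclic branched covers, where both knots still link the axis once. So neither $S$ nor its preimages can be isotoped off the axis.

The link $\widehat\phi$ is non-split, so $S$ is incompressible: a compression would be a sphere separating $L_1$ from $L_3$. A disc violating the hypothesis of Lemma \ref{lem:cover} would therefore have its boundary around both points of $S\cap A$, in a disc of $S$. By parity it would miss $A$, and it would give an isotopy of $S$ off $A$. Hence the preimage of $S$ in the $g$-fold cover is essential. It has genus $g$.

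Using $\sigma_1\sigma_2=\Delta\sigma_1^{-1}$ and $\sigma_2\sigma_1=\Delta\sigma_2^{-1}$, we find that $\phi^g$ is conjugate to $\beta=\Delta^{2g}u$, where $u=(\sigma_1^2\sigma_2^{-1})^{2g}$. We have $u>1$ and $\Delta u\Delta^{-1}<1$, so $c(u)=0$. Thus $c(\beta)=[\beta]_D=g$. This proves (2).

\subsection{The largest numerator}

For $g=1$, statement (3) follows from (1). Let $g\geq2$, $p=2g$ and $q>(g+1)p$. Identify $\partial D$ with $\mathbb R/q\mathbb Z$, increasing to the right.

\emph{The arcs.} Draw arcs $a_j,a_j'$ for $1\leq j\leq g$ and $u_j$ for $0\leq j\leq g+1$, with disjoint interiors, each running from $\partial D$ to a puncture. They start at the points
\[
a_j:\ (j-1)p+j,\qquad a_j':\ jp+j,\qquad u_j:\ jp.
\]
The arcs $a_j$ and $a_j'$ end at a common puncture $P_j$, and $u_0$ and $u_{g+1}$ end at a common puncture $P_0$. For $1\leq j\leq g$, the arc $u_j$ is a short arc to a further puncture, in the \emph{lobe} between $a_j$ and $a'_j$. We obtain a polygon $X$, free of punctures, with successive sides
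\[
u_0,\ C_0,\ a_1,\ a_1',\ C_1,\ a_2,\ a_2',\ \dots,\ a_g,\ a_g',\ C_g,\ u_{g+1}.
\]
Here the $C_j$ are intervals of $\partial D$. The interval $C_g$ has length $g$ and the others have length $1$, for a total of $p$. Put one more puncture $K$ outside $X$ and the $g$ lobes.

\emph{The marked curves.} For each half-integer $i\in\partial D$ we define marked curves $\mathbf t_i$ and $\mathbf t_i'$, whose arcs start at $i$. Each curve surrounds two new punctures. If $i$ lies in no $C_j$, let $\mathbf t_i=\mathbf t'_i$ be a small curve near $i$ with a short arc.

From the remaining $p$ half-integers, draw disjoint arcs across $X$ as follows:
\begin{itemize}
\item from $C_0$ to $a_2$;
\item from $C_j$ to $a_j$, for $1\leq j<g$;
\item from $C_g$ to $a_g,a_{g-1},\dots,a_2,u_0$, in this order from left to right.
\end{itemize}
Extend each just beyond the side it reaches, and end it on a small curve. These are the $\mathbf t_i'$.

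Next draw $g$ disjoint pairs of parallel chords across $X$. Pair $0$ joins $u_{g+1}$ to $a_1'$, and pair $j$ joins $a_j'$ to $a'_{j+1}$ for $1\leq j<g$. Extend each chord to two new punctures just outside $X$. Pair $j$ separates $C_j$ from $C_g$. In minimal position, the arc from $C_j$, $j<g$, first meets the nearer chord of pair $j$. The other chord of pair $j$ is the first one met by the arc from $C_g$ to $a_{j+1}$, or to $u_0$ if $j=0$. So the $p$ arcs first meet $p$ different chords. Let $\mathbf t_i$ be the boundary of a thin neighbourhood of the chord first met by the arc from $i$, marked by the initial part of that arc. The arc crosses this chord once, so $I(\mathbf t_i')\subset I(\mathbf t_i)$.

\emph{The braid.} The arcs $a_j,u_0,\dots,u_g$ and the marked curves $\mathbf t_i$ are pairwise disjoint. So are the arcs $a_j',u_1,\dots,u_{g+1}$ and the marked curves $\mathbf t_i'$. Rotation of $\partial D$ by $p$ matches the initial points of the two systems. The complement of each system, with the interiors of its curves removed, is a disc with $4g+1$ punctures. Hence there is a homeomorphism $\rho$ that rotates $\partial D$ by $p$, fixes $K$, and satisfies
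\[
\rho(a_j)=a_j',\qquad\rho(u_j)=u_{j+1}\ \ (0\leq j\leq g),\qquad\rho(\mathbf t_i)=\mathbf t'_{i+p}.
\]
Let $T$ be the product of the twists about the curves $\mathbf t_i'$. Let $\beta$ be $T^N\rho$, made into a braid by undoing the rotation in a collar. By Lemma \ref{lem:tail}, for large $N$ there are tails $J_i$ of $\mathbf t_i'$ with $J_{i+q}=\tau J_i$ and $\beta(J_i)\subset J_{i+p}$. So $c(\beta)=p/q$.

\emph{The surface.} The map $T^N\rho$ acts on the arcs $a_j$ and $u_0,\dots,u_g$ as $\rho$ does. In its mapping torus, take the union of $X\times\{0\}$ with the strips $a_j\times[0,1]$ for $1\leq j\leq g$ and $u_j\times[0,1]$ for $0\leq j\leq g$. This is an embedded surface. It consists of $X$ and $g+1$ bands, which join $a_j$ to $a_j'$ and $u_0$ to $u_{g+1}$.

Its boundary on the torus around $A$ is a single curve. This curve moves to the right by $p$ along the $C_j$, climbs $g$ periods along the first $g$ bands, and descends $g+1$ periods along the last. Since $T^N\rho$ rotates $\partial D$ by $p$, it is a meridian. Capping it off gives a planar surface $\Sigma\subset S^3$ that meets $A$ once. Its boundary consists of the components of $L$ through $P_0,\dots,P_g$. Let $F$ be the boundary of a regular neighbourhood $V$ of $\Sigma$. It has genus $g$.

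The axis is not isotopic into $S^3\setminus V$, because it has linking number $\pm1$ with $\partial\Sigma$. For $1\leq j\leq g$, the strip over $a_j$, the $j$th lobe and a meridian disc of $A$ form a disc bounded by the component through $P_j$. This disc misses the component through $K$. These $g$ components generate $H_1(V)$, so every curve in $V$ has linking number zero with the component through $K$. Hence the axis is not isotopic into $V$ either.

It remains to show that $F$ is incompressible. A compression of $F$ has components of genus at most $g-1$. If $q$ is prime to $2g$, then $\nu(\beta)=2g$, and Theorem \ref{thm:main}(3) would move the compression, and hence $F$, off the axis.

For general $q$ we argue in the same way with the shift in place of $\nu(\beta)$. Each $J_i$ determines a ray, as follows. Consider the arcs of the $\mathbf t_i'$, spun to the right around their curves and straightened. They are disjoint simple rays with ends $\omega(\mathbf t_i')$. Their images under $\beta^{qr}$, translated back by $\tau^{pr}$, have ends that move monotonically in $J_i$ as $r\to\infty$. The limits are $q$ distinct simple rays, pairwise disjoint, which $\beta$ shifts by $p$. Their ends lie in the $J_i$ and are fixed by $\tau^{-p}\beta^q$. These rays may be used in place of those of Lemma \ref{lem:rays}, so Proposition \ref{prop:num} holds with shift $2g$. Thus $L$ is non-split, and no tight surface of genus less than $g$ meets $A$. The proof of Theorem \ref{thm:main}(3) again moves any compression of $F$ off the axis. This proves (3). \qed

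\section{Nielsen--Thurston classification and the geometry of the closure}

As usual, a reducible braid is understood here to be non-periodic.

\begin{proof}[Proof of Theorem \ref{thm:geom}]
Since $\nu(\beta)\geq3$, Lemma \ref{lem:tight} and Proposition \ref{prop:num} show that every essential disc, annulus or torus in the knot exterior can be isotoped off $A$. It is then essential in $M$. As $M$ contains no essential disc, $\widehat\beta$ is knotted.

A periodic braid is conjugate to a power of $\sigma_1\cdots\sigma_{n-1}$ or of $\sigma_1\cdots\sigma_{n-1}\sigma_1$. The latter fixes a strand. So if $\beta$ is periodic, $\widehat\beta$ is a torus knot.

If $\beta$ is pseudo-Anosov, then $M$ contains no essential annulus or torus. Hence neither does the knot exterior, and $\widehat\beta$ is hyperbolic by Thurston's theorem \cite{th}.

If $\beta$ is reducible, take one orbit of reducing curves. As $\beta$ permutes the punctures cyclically, there are at least two curves, they are not nested, and they enclose all punctures. Collapsing the discs they bound gives a braid $\beta'$ with $c(\beta')=c(\beta)$. By the first paragraph $\widehat{\beta'}$ is knotted. So $\widehat\beta$ is a satellite of $\widehat{\beta'}$, with winding number at least two.

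The converses follow because the three classes of knots are disjoint.
\end{proof}

\section{Heegaard surfaces and the bridge index}

\subsection{Two events in one page}

In a sweepout we cannot avoid pages containing two events. We use the notation of Section 3.2.

\begin{lem}\label{lem:double}
Suppose that a page contains exactly two events, and that the systems $\Gamma,\Gamma'$ just before and after it consist of essential b-arcs. Then the passage from $\Gamma$ to $\Gamma'$ has weight $2$.
\end{lem}

\begin{proof}
The passage has weight $1$ unless the events are saddles adding bands to opposite colours, so assume that they are. Performing them in the two possible orders gives two intermediate systems. In one, $\Gamma_B$, the black region is smallest; in the other, $\Gamma_W$, the white region is smallest.

Fix $i$. We must prove $x'_i\leq x_{i+2}$ and $x_i\leq x'_{i+2}$. If the arc at $v=v_{i+1}$ is essential in $\Gamma_B$ or in $\Gamma_W$, we get both by comparing with that arc. So assume that these arcs, $t$ in $\Gamma_B$ and $t'$ in $\Gamma_W$, are both trivial.

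The unpunctured disc cut off by $t$ contains no white interval of $\partial D$. Otherwise it would contain the adjacent white region of $\Gamma$, and $\Gamma$ would have a trivial arc. So $t$ is parallel to the black interval at $v$. Likewise $t'$ is parallel to the white interval at $v$. Their lifts thus end at $v_i$ and $v_{i+2}$, in some order.

View all these arcs as paths in the graph cut out by $F$ in the singular page. Orient its edges as the boundary of the black region, and reverse all orientations if necessary so that the edge $e$ at $v$ leaves $v$. Each saddle has two opposite incoming edges and two outgoing edges. One of $t,t'$ always turns left and the other always turns right. The systems $\Gamma,\Gamma'$ turn left at one saddle and right at the other. Both $t$ and $t'$ visit both saddles, since neither is an arc of $\Gamma$ or $\Gamma'$. Let $e$ end at the saddle $S_1$, and let $l$ and $r$ be the edges by which $t$ and $t'$ first leave $S_1$. Each of $l,r$ ends at a saddle.

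\emph{Case 1: one of them, say $l$, is a loop.} Then $r$ ends at the other saddle $S_2$. We have $t=elr\lambda$ and $t'=er\lambda'$, where $\lambda,\lambda'$ avoid $S_1$. One of $\Gamma,\Gamma'$ contains $elr\lambda'\simeq ut'$, and the other contains $er\lambda\simeq u^{-1}t$, where $u=ele^{-1}$. Up to sliding ends along $\partial D$, the arc at $v_i$ in one system is therefore the arc at $v_{i+1}$ in the other. So $x_i'=x_{i+1}$ or $x_i=x'_{i+1}$. Either equality implies both inequalities.

\emph{Case 2: $l$ and $r$ both end at $S_2$.} Then $t$ and $t'$ leave $S_2$ by the same edge $f$. If $f$ ended at $S_1$, the closed curve $lf$ would turn in opposite directions at $S_1$ and $S_2$. The two ends of $r$ would then lie on opposite sides of it, which is impossible. So $f$ ends on $\partial D$. Thus $t=elf$ and $t'=erf$ have the same endpoints, and $k=1$.

The remaining edge $z$ must run from $S_2$ to $S_1$. The arcs of $\Gamma$ and $\Gamma'$ are
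\[
elzrf\simeq tyt'\quad\text{and}\quad erzlf\simeq t'yt,\qquad\text{where } y=f^{-1}ze^{-1}.
\]
As $t^{-1}t'$ is homotopic to $\partial D$, we get $x_j'=\tau^{\pm1}x_j=x_{j\pm2}$ for all $j$. Both inequalities follow.
\end{proof}

\subsection{Thin position of the axis}

\begin{proof}[Proof of Theorem \ref{thm:bridge}]
Take a sweepout $f\colon S^3\to[-1,1]$ such that $f^{-1}(\pm1)$ are graphs and the levels $F_s$, $|s|<1$, are isotopic to $F$ through surfaces transverse to $L$. Isotope $A$ so that it misses the graphs and $f|_A$ is Morse with distinct critical values. Among such positions, minimize first the largest number $2k$ of points of $A$ in a regular level. Then minimize the number of intervals between consecutive critical values on which $2k$ is attained. Let $(s_-,s_+)$ be such an interval. Then $s_-$ is a minimum of $f|_A$ and $s_+$ is a maximum.

Call $s\in(s_-,s_+)$ \emph{high} if some regular page contains a trivial b-arc of $F_s$ that cuts off an unpunctured disc along a single component of $A\setminus F_s$ lying above $F_s$. Define \emph{low} similarly. These are open conditions. Levels near $s_+$ are high and levels near $s_-$ are low. At a level that is neither, all b-arcs in regular pages are essential.

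No level is both high and low. Otherwise we could take the two discs in different pages, and push the two arcs of $A$ across them onto $F_s$. The arcs do not make up all of $A$, because $A$ is not isotopic into $F$. So we could perturb the result, either cancelling the new maximum and minimum or placing the maximum below the minimum. The number of intersections would increase at no level, and would drop throughout $(s_-,s_+)$. This contradicts minimality.

Restrict to a closed subinterval whose lower end is low and whose upper end is high, and perturb $f$ to be generic there. All but finitely many levels are then generic in the sense of Section 3.2. Each exceptional level has a single degeneracy: a birth or death of tangencies, or two events in one page. Births and deaths do not change the b-arcs. Let $s_1$ be the supremum of the low levels, and $s_2$ the infimum of the high levels above $s_1$. The levels in $[s_1,s_2]$ are neither high nor low.

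If $s_1<s_2$, apply Proposition \ref{prop:size} to a generic level between them. If $s_1=s_2$, this level has a page with two events. Just above this level, the pages between the two events contain a trivial arc that makes the level high. Just below, they contain one that makes it low. So at a slightly higher level both events are moves. By Lemma \ref{lem:double}, one revolution at the level $s_1$ has total weight equal to the number of moves at that higher level, which Lemma \ref{lem:count} bounds. In both cases
\begin{equation}\label{eq:thin}
|c(\beta)|\leq1+\frac{g+b-1}{k}\leq g+b .
\end{equation}
This proves (1).

Now let $g=0$, $b\geq3$ and $n\geq4$. If $k\geq2$, then \eqref{eq:thin} gives $|c(\beta)|\leq(b+1)/2\leq b-1$. So let $k=1$, and suppose that $|c(\beta)|>b-1$.

In a regular page, the b-arc cuts off a disc along the upper arc of $A$. Let $\kappa(\theta)$ be the number of punctures in this disc. A move replaces the disc by a larger or a smaller one, and changes $\kappa$. For any regular pages $\theta_1,\dots,\theta_r$ in cyclic order, at any level,
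\begin{equation}\label{eq:var}
\sum_{i\in\mathbb Z/r}|\kappa(\theta_{i+1})-\kappa(\theta_i)|\leq2b .
\end{equation}
Indeed, their b-arcs cut the sphere $F_s$ into bigons. Each bigon forms a $2$-cycle with two of the discs, so it contains at least $|\kappa(\theta_{i+1})-\kappa(\theta_i)|$ points of $L$.

\emph{Suppose that $s_1=s_2$.} Let $\kappa',\kappa''$ be the values of $\kappa$ on the two sides of the double event, and let $v$ be the variation of $\kappa$ over the rest of the circle. Between the two events, $\kappa=0$ just above $s_1$ and $\kappa=n$ just below. So \eqref{eq:var} gives
\[
v+\kappa'+\kappa''\leq2b,\qquad v+(n-\kappa')+(n-\kappa'')\leq2b .
\]
Hence $v\leq2b-n$. There are at most $v$ moves outside the double event. Thus $2|c(\beta)|\leq v+2\leq2b-2$, a contradiction.

\emph{Suppose that $s_1<s_2$.} Consider a generic level in $(s_1,s_2)$. A run of moves that all increase $\kappa$, or all decrease it, has weight $1$, because the discs are nested. So the number of maximal runs is at least $2|c(\beta)|>2b-2$. It is even, hence at least $2b$. By \eqref{eq:var}, $\kappa$ therefore alternates between two values $j$ and $j+1$ on exactly $2b$ intervals, where $1\leq j\leq n-2$.

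As we approach an exceptional level, at most one of these intervals shrinks to a point. So at all levels near it there are $2b-1$ pages on which $\kappa$ alternates between $j$ and $j+1$. It follows that $j$ is constant on the generic levels of $(s_1,s_2)$. Just above $s_2$ there is also a page with $\kappa=0$, so \eqref{eq:var} gives $2b-2+2j\leq2b$. Hence $j=1$. Just below $s_1$ there is a page with $\kappa=n$, and in the same way $n-j-1=1$. Thus $n=3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:index}]
The bridge index is at most the braid index, which is at most $n$. Suppose that the bridge index is less than $n$.

Let $n\geq4$. After adding trivial bridges, there is a bridge sphere with $b=n-1$. A curve on it that is isotopic to $A$ would bound two discs, each meeting $L$ at least $n$ times. This is impossible, so Theorem \ref{thm:bridge}(2) gives $|c(\beta)|\leq n-2$.

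Let $n=3$ and $|c(\beta)|>1$. By Corollary \ref{cor:split}, $L$ is non-split. Its double branched cover is then $S^3$ or a lens space, hence an L-space. By Baldwin \cite[Theorem 4.1]{ba}, $\beta$ is conjugate to one of
\begin{itemize}
\item $\Delta^{2d}\sigma_1\sigma_2^{-a_1}\cdots\sigma_1\sigma_2^{-a_r}$, with $|d|\leq1$, all $a_i\geq0$ and some $a_i>0$;
\item $\Delta^{2d}\sigma_2^m$, with $d=\pm1$;
\item $\Delta^{2d}\sigma_1^{m}\sigma_2^{-1}$, with $-3\leq m\leq-1$ and $-1\leq d\leq2$.
\end{itemize}
The first two kinds have $c(\beta)=d$, and the third is periodic. So $\beta$ is conjugate to $(\sigma_1\sigma_2)^m$ with $|m|\geq4$, or to $\Delta^m$ with $|m|\geq3$. Then $L$ has three components, or consists of a nontrivial knot and another component, or is the $(3,m)$-torus knot. In each case its bridge index is at least $3$, in the last by Schubert's theorem \cite{sc}. This is a contradiction.
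\end{proof}

\begin{thebibliography}{99}

\bibitem{bs} D. Bachman and S. Schleimer, \emph{Surface bundles versus Heegaard splittings}, Comm. Anal. Geom. 13 (2005).

\bibitem{ba} J. Baldwin, \emph{Heegaard Floer homology and genus one, one-boundary component open books}, J. Topol. 1 (2008).

\bibitem{bf} J. Birman and E. Finkelstein, \emph{Studying surfaces via closed braids}, J. Knot Theory Ramifications 7 (1998).

\bibitem{cb} A. Casson and S. Bleiler, \emph{Automorphisms of surfaces after Nielsen and Thurston}, Cambridge University Press, 1988.

\bibitem{ce} M. Cengiz, \emph{Heegaard genus and complexity of fibered knots}, arXiv:1912.13019.

\bibitem{fh} P. Feller and D. Hubbard, \emph{Braids with as many full twists as strands realize the braid index}, J. Topol. 12 (2019), 1069--1092.

\bibitem{fh2} P. Feller and D. Hubbard, \emph{Examples of non-minimal open books with high fractional Dehn twist coefficient}, New York J. Math. 28 (2022), 917--926.

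\bibitem{fgrrw} R. Fenn, M. Greene, D. Rolfsen, C. Rourke and B. Wiest, \emph{Ordering the braid groups}, Pacific J. Math. 191 (1999).

\bibitem{g1} D. Gabai, \emph{Foliations and the topology of $3$-manifolds III}, J. Differential Geom. 26 (1987).

\bibitem{g2} D. Gabai, \emph{Problems in foliations and laminations}, in Geometric topology (Athens, GA, 1993), Amer. Math. Soc., 1997.

\bibitem{ich} K. Ichihara, \emph{Degeneracy slopes, boundary slopes and exceptional surgery slopes}, arXiv:2507.20734.

\bibitem{i} T. Ito, \emph{Braid ordering and the geometry of closed braid}, Geom. Topol. 15 (2011), 473--498; preprint arXiv:0805.1447.

\bibitem{ik} T. Ito and K. Kawamuro, \emph{Essential open book foliations and fractional Dehn twist coefficient}, Geom. Dedicata 187 (2017); arXiv:1208.1559.

\bibitem{lp} M. Lozano and J. Przytycki, \emph{Incompressible surfaces in the exterior of a closed $3$-braid I}, Math. Proc. Cambridge Philos. Soc. 98 (1985).

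\bibitem{ma} A. Malyutin, \emph{Twist number of (closed) braids}, St. Petersburg Math. J. 16 (2005).

\bibitem{mn} A. Malyutin and N. Netsvetaev, \emph{Dehornoy order in the braid group and transformations of closed braids}, Algebra i Analiz 15 (2003), 170--187.

\bibitem{my} W. Meeks and S.-T. Yau, \emph{The equivariant Dehn's lemma and loop theorem}, Comment. Math. Helv. 56 (1981).

\bibitem{sc} H. Schubert, \emph{\"Uber eine numerische Knoteninvariante}, Math. Z. 61 (1954).

\bibitem{th} W. Thurston, \emph{Three dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. 6 (1982).

\end{thebibliography}

\end{document}
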